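\documentclass[11pt]{article}

\usepackage{times,amsmath,amssymb}
\usepackage[a4paper]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newenvironment{proof}{\noindent {\bf Proof}.}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\ut}{{\tilde u}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\mathrm{cov}}
\newcommand{\Var}{\mathrm{var}}

\begin{document}

\title{A functional central limit theorem in equilibrium, uniform in the load,
for joining the shortest of several queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}

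\noindent
{\bf Abstract}.
Customers are sent to the shortest of $L\ge2$ queues sampled among $N$, and the load is $\rho<1$.
Graham proved a functional central limit theorem in equilibrium for the tails of the empirical
measure, for fixed $\rho$, in a weak topology and without a rate.
We let $\rho$ depend on $N$ and show that the theorem holds, in a norm topology,
if and only if $N(1-\rho)\to\infty$.
We couple the network with the stationary Ornstein-Uhlenbeck process, with an error of order
$1/(N(1-\rho))$ up to a logarithmic factor. This order is optimal, and the factor disappears when
$1-\rho\le(\log N)^{-5}$. For fixed $\rho$ we find all the weighted $\ell_2$ spaces in which the theorem
holds for the norm topology. The main tool is the association of the invariant laws,
which turns stationarity identities into variance and concentration bounds uniform in the load.
\end{small}
\bigskip\hrule

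\section{Introduction}

\subsection{The queuing network, and some notation}

A network has $N\ge L\ge2$ queues, each with one server and unlimited waiting room.
Customers arrive as a Poisson process of rate $N\rho$. Each one samples $L$ distinct queues uniformly
and enters a shortest one among them, ties being broken at random. Service times are independent and
exponential with mean $1$, which only fixes the time unit. Let $X^N_i(t)$ be the length of queue $i$ at time $t$, and
\[
R^N_t(k)=\frac1N\sum_{i=1}^N\One_{X^N_i(t)\ge k}\,,\qquad k\ge0\,.
\]
Then $R^N$ is a Markov chain on the set $\mathcal V^N$ of non-increasing, finitely supported sequences $v$
with values in $\{0,1/N,\dots,1\}$ and $v(0)=1$. In state $v$, coordinate $k\ge1$ jumps by $\pm1/N$ at rate $NF_\pm(v)(k)$, where
\begin{equation}\label{F}
F_+(v)(k)=\rho\bigl(p(v(k-1))-p(v(k))\bigr),\quad
F_-(v)(k)=v(k)-v(k+1),\quad
p(x)=\prod_{i=0}^{L-1}\frac{Nx-i}{N-i}\,.
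\end{equation}
We set $F=F_+-F_-$. On $\{0,1/N,\dots,1\}$ the functions $p(x)$ and $Lx-p(x)$ are non-decreasing, and
comparison with sampling with replacement gives $0\le x^L-p(x)\le\binom L2x/N$.

The network is ergodic if and only if $\rho<1$, see \cite{VDK,G00}. Unless stated otherwise, it is in equilibrium. We write
\[
\eps=1-\rho\,,\qquad n=N\eps\,,
\]
so that $n$ is the mean number of idle servers.

\noindent{\em General notation\/}.
Sequences are indexed by $k\ge1$, products of sequences are termwise, $\langle f,x\rangle=\sum_kf(k)x(k)$, and $|x|_1=\sum_k|x(k)|$.
For $w>0$, the Hilbert space $L_2(w)$ has squared norm $\sum_kx(k)^2/w(k)$.
The $L^r(\PP)$ norm is denoted by $\|\cdot\|_r$.

\subsection{Previous results: fixed load and heavy traffic}

For fixed $\rho<1$, the work of Vvedenskaya, Dobrushin and Karpelevich \cite{VDK}, Mitzenmacher \cite{M} and Graham \cite{G00} shows that
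$R^N$ converges to the constant
\[
\ut(k)=\rho^{(L^k-1)/(L-1)}\,,\qquad k\ge0\,.
\]
Our starting point is Theorem~2.12 in Graham \cite{G03}, see also \cite{G05}. The limit $Z$ is recalled in Section~\ref{s:ou}.

\begin{thm}\label{graham}
Fix $\rho<1$ and let $w(k)=\rho^k$. Then $Z^N=N^{1/2}(R^N-\ut)$ converges in law to a stationary Ornstein-Uhlenbeck process $Z$
in $\DD(\RR_+,L_2(w))$, where $L_2(w)$ carries its weak topology.
\end{thm}

Still for fixed $\rho$, Luczak and McDiarmid \cite{LM06,LM07} prove concentration bounds and show that the bias is essentially of order $1/N$.
Luczak and Norris \cite{LN} give a strong Gaussian approximation with error $O(\log(N\ut(k))/N)$ in coordinate $k$, up to a cut-off level.
It concerns bounded time intervals and deterministic initial data, not the equilibrium.

Less is known when $L$ is fixed and $\rho\to1$. For $L=2$ and $\eps$ of order $N^{-\alpha}$, Ying \cite{Y} bounds the distance from $R^N$ to $\ut$
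when $\alpha<1/5$, and Hairi, Liu and Ying \cite{HLY} identify the dominant term of the mean square error for small $\alpha$ and finite buffers.
The numerical study of Gast \cite{Ga} suggests a bias of order $1/n$.
At the critical load $n=1$, Kalimulina \cite{K} recently proved that the limit is random and non-Gaussian.
The papers \cite{BFL,BBD} treat the different regime $L\to\infty$.
We know of no earlier Gaussian limit in equilibrium for fixed $L\ge2$ and $\rho\to1$, and of no law of large numbers covering the whole range $n\to\infty$.

\subsection{The outline of this paper}

We extend Theorem~\ref{graham} to the whole range $n\to\infty$, in norm topologies and with a rate.
The statements are gathered in Section~\ref{s:results}.

The difficulty is that the relaxation time is of order $1/\eps$ and that about $\log(1/\eps)$ levels are almost full.
Since $n$ may grow arbitrarily slowly, the estimates cannot lose even a factor $\log(1/\eps)$.
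In Section~\ref{s:assoc} we obtain such estimates for the invariant laws from the Harris-FKG inequality.
They replace the global stability argument of \cite{G03}.
In Section~\ref{s:lin} we split the linearized dynamics into one slow mode and a part which relaxes in bounded time.
In Section~\ref{s:coupling} we couple the driving martingale with a Brownian motion.
Section~\ref{s:proofs} combines these three ingredients.

\section{The functional central limit theorem in equilibrium}\label{s:results}

\subsection{Preliminaries}

We fix $L\ge2$, $\rho_0\in(0,1)$ and $\nu\in(0,1/4)$, and assume $\rho_0\le\rho<1$.
The positive constants $c$, $C$, $n_0$ depend only on $L$, $\rho_0$, $\nu$ and may change at each occurrence.
We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ when also $b\lesssim a$.

Define the integer $m\ge1$ by $1\le\eps L^m<L$, and set
\[
a_k=L\rho^{L^k}=\rho L\ut(k)^{L-1},\qquad q(k)=\ut(k)-\ut(k+1),\qquad \pi(k)=L^{k-m}\ut(k)\,.
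\]
Then $\pi(k+1)=a_k\pi(k)$. Since $\eps\le-\log\rho\le\eps/\rho_0$,
\begin{equation}\label{dexp}
\ut(k)\mbox{ and }a_k/L\mbox{ lie between }\exp(-CL^{k-m})\mbox{ and }\exp(-cL^{k-m})\,,\qquad k\ge1\,.
\end{equation}
Thus typical queues have length $m+O(1)$. The following consequences will be used freely.
For $k\le m$ we have $1-\ut(k)\lesssim L^{k-m}$ and $q(k)\asymp\pi(k)\asymp L^{k-m}$.
For $k\ge m$ we have $\ut(k+1)\le\ut(k)/\ee$ and $q(k)\asymp\ut(k)$. Moreover $|\pi|_1\asymp1$.

We work in the Banach space $\ell_\omega$ with norm
\[
\|x\|=\sum_{k\ge1}\omega(k)|x(k)|\,,\qquad\omega(k)=L^{\nu|k-m|}\,.
\]
This norm dominates $|x|_1$. For a difference of tails, $|x|_1$ is the Wasserstein distance between the corresponding laws.

\subsection{The Ornstein-Uhlenbeck process}\label{s:ou}

The linearized drift at $\ut$ is the operator
\[
\KK x(k)=a_{k-1}x(k-1)-(a_k+1)x(k)+x(k+1)\,,\qquad k\ge1\,,\quad x(0)=0\,,
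\]
whose norm on $\ell_\omega$ is at most $C$. To describe its slow mode, let
\[
H=\sum_{j\le m}\frac1{\pi(j)}\asymp\frac1\eps\,,\quad
\psi(k)=\frac1H\sum_{j\le k\wedge m}\frac1{\pi(j)}\,,\quad
\varphi=\frac{\pi\psi}{\langle\psi,\pi\psi\rangle}\,,\quad
Qx=x-\langle\psi,x\rangle\varphi\,.
\]
Note that $c\le\psi\le1$ and $\|\varphi\|\lesssim1$.

\begin{thm}\label{t:lin}
(Two time scales.) There is $c>0$ such that, with $h(t)=\ee^{-ct}+\eps\ee^{-c\eps t}$,
\[
\|\ee^{\KK t}x\|\lesssim\ee^{-c\eps t}|\langle\psi,x\rangle|+h(t)\|x\|\,,\qquad
\|Q\ee^{\KK t}x\|+\|\KK\ee^{\KK t}x\|\lesssim h(t)\|x\|\,,\qquad t\ge0\,.
\]
\end{thm}

For a c\`adl\`ag path $\Delta$ in $\ell_\omega$, the solution of $x_t=\int_s^t\KK x_u\,du+\Delta_t-\Delta_s$ is
\begin{equation}\label{conv}
\cS_{s,t}\Delta=\int_s^t\ee^{\KK(t-u)}d\Delta_u
=\ee^{\KK(t-s)}(\Delta_t-\Delta_s)-\int_s^t\KK\ee^{\KK(t-u)}(\Delta_t-\Delta_u)\,du\,.
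\end{equation}
Since $\int_0^\infty h(t)\,dt\lesssim1$, Theorem~\ref{t:lin} gives, for intervals of any length,
\begin{equation}\label{lip}
\|\cS_{s,t}\Delta\|\lesssim\sup_{s\le u\le t}\|\Delta_u-\Delta_s\|\,.
\end{equation}

Let $B(k)$, $k\ge1$, be independent two-sided Brownian motions with $\Var\,B_1(k)=2q(k)$.
As $\sum_k\omega(k)q(k)^{1/2}\lesssim1$, the process $B$ is continuous in $\ell_\omega$.
The stationary solution of $dZ_t=\KK Z_t\,dt+dB_t$ is $Z_t=\cS_{-\infty,t}B$.
This is the process in Theorem~\ref{graham}. It depends on $\rho$ but not on $N$. Set
\[
\gamma=\frac{L-1}{\sum_{k\ge1}L^k\ut(k)}\asymp\eps\,,
\]
and let $\zeta$ be the stationary solution of $d\zeta_t=-\zeta_t\,dt+\sqrt2\,dW_t$, where $W$ is a real standard Brownian motion.

\begin{thm}\label{t:ou}
(a) We have $\EE\|Z_0\|^2\asymp\EE Z_0(m)^2\asymp1/\eps$, and $\EE Z_0(k)^2\gtrsim q(k)$ for all $k$.
\\
(b) Let $\rho\to1$. Then $\zeta^\rho_t=\gamma^{1/2}\langle1,Z_{t/\gamma}\rangle$ converges in law to $\zeta$, and
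$\bigl|\gamma^{1/2}Z_{t/\gamma}-\zeta^\rho_t\,\pi/|\pi|_1\bigr|_1\to0$ in probability, uniformly on bounded time intervals.
\end{thm}

\subsection{Bounds on the invariant laws}

Let $R=R^N_0$, $y=R-\ut$ and $r_k=\EE R(k)$.

\begin{thm}\label{t:var}
There is $C_L$, depending only on $L$, such that for all $N\ge L$ and $\rho<1$
\[
0\le r_k-\ut(k)\le C_L\frac{L^k}N\quad(k\ge1)\,,\qquad\quad\sum_{k\ge1}L^{-k}\,\Var\,R(k)\le\frac{C_L}N\,.
\]
\end{thm}

\begin{thm}\label{t:conc}
Let $n\ge n_0$. For any set $J$ of levels, $A=\sum_{k\in J}R(k)$ satisfies
\[
\PP(|A-\EE A|\ge x)\le C\exp\bigl(-cn\min(x,x^2)\bigr)\,,\qquad x\ge0\,.
\]
\end{thm}

These results yield the following bounds at each level.

\begin{lem}\label{l:lev}
Let $n\ge n_0$ and $\theta=L^{-3/4}$.
\\
(a) For all $k$ we have $\|y(k)\|_2\lesssim\theta^{|k-m|}n^{-1/2}$.
\\
(b) For $k>m$ we have $r_k\lesssim\ut(k)+\theta^{2(k-m)}/n$.
\\
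(c) For all $k$ we have
\[
\|y(k)\|_2+\|F_\pm(R)(k)-q(k)\|_2\lesssim q(k)^{1/2}\Bigl(\frac{L^{-|k-m|/4}}{n^{1/2}}+\frac1{N^{1/2}}\Bigr)+\frac{L^{-|k-m|/2}}n\,.
\]
\end{lem}

\subsection{The main results: strong approximation and the functional CLT}

By Theorem~\ref{t:ou}, the Gaussian term $N^{-1/2}Z_t$ has size $n^{-1/2}$. The error will be of order
\[
\delta=\frac{1+\eps^{1/4}(\log N)^{1+\nu}}{N(1-\rho)}\,.
\]
Since $\log N=\log n+\log(1/\eps)$, we have $\delta\lesssim(\log n)^{1+\nu}/n$ for $n\ge2$. If $\eps\le(\log N)^{-5}$ then $\delta\lesssim1/n$.

\begin{thm}\label{t:main}
Let $n\ge n_0$. The stationary processes $R^N$ and $Z$ can be coupled so that $\xi_t=R^N_t-\ut-N^{-1/2}Z_t$ satisfies, for all $T\ge1$,
\[
\sup_{t\ge0}\EE\|\xi_t\|\le C\delta\,,\qquad\quad
\EE\Bigl(1\wedge\sup_{0\le t\le T/\eps}\|\xi_t\|\Bigr)\le CT\delta\,.
\]
Moreover $\|\EE R^N_0-\ut\|\le C/n$.
\end{thm}

\begin{thm}\label{t:low}
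(Optimality.) Consider arbitrary couplings of $R^N$ and $Z$, and define $\xi$ as above.
\\
(a) If $n\ge n_0$ then $\EE|\xi_0|_1\ge c/n$. If also $\eps\le c$ then $|\EE R^N_0-\ut|_1\ge c/n$.
\\
(b) For fixed $\rho$ there is $c_\rho>0$ such that $\PP(\sup_{t\le1}|\xi_t|_1\ge c_\rho N^{-1}\log N)\to1$ as $N\to\infty$.
\end{thm}

Hence the rate $\delta$ is exact when $\eps\le(\log N)^{-5}$. At fixed load, the bounds for the paths differ by the factor $(\log N)^\nu$,
with $\nu$ as small as we wish. We do not remove this factor.

\begin{thm}\label{t:clt}
Let $N\to\infty$ and $\rho=\rho_N\in[\rho_0,1)$. There are couplings such that, for all $T$,
\[
\sup_{0\le t\le T}\bigl\|n^{1/2}(R^N_{t/\eps}-\ut)-\eps^{1/2}Z_{t/\eps}\bigr\|\to0\quad\mbox{in probability}
\]
if and only if $N(1-\rho)\to\infty$. If this holds and $\rho\to1$, then the normalized mean queue length
$\zeta^N_t=(N\gamma)^{1/2}\langle1,R^N_{t/\gamma}-\ut\rangle$ converges in law to $\zeta$ in $\DD(\RR_+,\RR)$, and
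\[
\sup_{0\le t\le T}\bigl|(N\gamma)^{1/2}(R^N_{t/\gamma}-\ut)-\zeta^N_t\,\pi/|\pi|_1\bigr|_1\to0\quad\mbox{in probability.}
\]
\end{thm}

The last result gives the exact range of weights in Theorem~\ref{graham}.

\begin{thm}\label{t:w}
Fix $\rho<1$, let $w>0$ be any sequence, and give $L_2(w)$ its norm topology.
Then $Z^N$ converges in law to $Z$ in $\DD(\RR_+,L_2(w))$ if and only if $\sum_k\ut(k)/w(k)<\infty$.
\end{thm}

This covers every geometric weight. It also covers $w=\pi$, for which $\KK$ is self-adjoint.
That space was set aside in \cite{G03}, where it is observed that $r_k$ decays at most exponentially for finite $N$.

\section{Association and the invariant laws}\label{s:assoc}

\subsection{The correlation inequality}

\begin{lem}\label{l:fkg}
Start the network empty, with any arrival and service rates. Two square integrable non-decreasing functionals of $(X^N(s))_{s\le t}$
have non-negative covariance, and $X^N(t)$ increases stochastically with $t$.
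If the load is less than $1$, the invariant law is exchangeable, has moments of all orders, and is associated:
square integrable non-decreasing functions have non-negative covariance.
\end{lem}

\begin{proof}
We use the monotone construction of \cite{LM06}. Arrivals form a Poisson process marked by ordered $L$-tuples of distinct queues,
and a customer joins the first shortest queue in the tuple. Potential services form an independent Poisson process marked by queues.

Each event preserves the coordinatewise order. This is clear for services. For an arrival, let $x\le x'$ and let $i$ be the queue chosen in $x$.
Either $x_i<x'_i$, or $x_i=x_i'$ and then $i$ is also chosen in $x'$. Therefore the path increases when an arrival point is added and decreases
when a service point is added. Any two square integrable functionals of a Poisson process with this monotonicity have non-negative covariance,
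by the Harris-FKG inequality (\cite{LP}, Theorem~20.4). The monotonicity in $t$ follows from the Markov property.
Association and exchangeability pass to the limit $t\to\infty$.

For the moments, take the rates of Section~1, $1<z<1/\rho$, and $f(x)=\sum_iz^{x_i}$.
The chosen queue is no longer than the first one sampled, so the generator satisfies $\cL f\le-(z-1)(z^{-1}-\rho)f+N$.
Hence $f$ is integrable for the invariant law.
\end{proof}

The total jump rate is bounded, so $\EE\,\cL f(R)=0$ for every integrable $f$.
We drop the superscript $N$ from now on.

\subsection{Covariance identities: proof of Theorem~\ref{t:var}}

Let $S(k)=\sum_{j\ge k}R(j)$, and let $Y=S(1)$ be the mean queue length.
The variable $S(k)$ jumps by $1/N$ at rate $N\rho\,p(R(k-1))$ and by $-1/N$ at rate $NR(k)$. Therefore
\begin{equation}\label{mean}
r_k=\rho\,\EE p(R(k-1))\,,\qquad\EE F_\pm(R)(k)=r_k-r_{k+1}\,.
\end{equation}
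Let $g(x)=Lx-\rho p(x)$, which is non-decreasing, and set
\[
c_k=\Cov(Y,R(k))\,,\qquad g_k=\Cov(Y,g(R(k)))\,,\qquad V_k=\Var\,R(k)\,.
\]
By association $g_k\ge0$. Since $Y-R(k)$ is non-decreasing, also $V_k\le c_k$ and $\Cov(R(k),g(R(k)))\le g_k$.

The identity $\EE\,\cL(YS(k))=0$ reads
\[
c_k=\Cov\bigl(Y,\rho p(R(k-1))\bigr)-\Cov(S(k),R(1))+2r_k/N\le Lc_{k-1}-g_{k-1}+2/N\,,
\]
with $c_0=g_0=0$. Dividing by $L^k$ and summing yields
\begin{equation}\label{ck}
c_k\le2L^k/N\,,\qquad\sum_{k\ge1}L^{-k}g_k\le4/N\,.
\end{equation}

Next, $F(R)(k)=LR(k-1)-(L+1)R(k)+R(k+1)+g(R(k))-g(R(k-1))$.
We use $\EE\,\cL(R(k)^2)=0$ and discard the term $-\Cov(R(k),g(R(k-1)))\le0$, to obtain
\[
(L+1)V_k\le L(V_kV_{k-1})^{1/2}+(V_kV_{k+1})^{1/2}+g_k+1/N\,.
\]
Multiply by $L^{-k}$ and sum. By the Cauchy-Schwarz inequality, each of the first two terms on the right contributes at most $L^{1/2}\sum_kL^{-k}V_k$. Hence
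\[
(L^{1/2}-1)^2\sum_{k\ge1}L^{-k}V_k\le5/N\,.
\]

Finally let $b_k=r_k-\ut(k)$, so that $b_1=0$. Exchangeability and association give
$\EE p(R(k))=\PP(X_1\ge k,\dots,X_L\ge k)\ge r_k^L$, and $b_k\ge0$ follows from \eqref{mean} by induction.
On the other hand $\EE p(R(k))\le\EE R(k)^L\le r_k^L+\binom L2V_k$. Thus $b_{k+1}\le Lb_k+\binom L2V_k$,
and $b_k\le\binom L2L^{k-1}\sum_jL^{-j}V_j$. This completes the proof.

\subsection{Exponential tilting: proof of Theorem~\ref{t:conc}}

\noindent{\em Step 1: the mean queue length\/}.
By \eqref{mean}, $p(x)\le x^2$, and association,
\[
\EE S(k+1)\le\sum_{j\ge k}\EE R(j)^2\le\EE\bigl(R(k)S(k)\bigr)\le c_k+r_k\,\EE S(k)\,,
\]
and so $(1-r_k)\EE S(k)\le r_k+c_k$. Take for $k$ the first level with $\ut(k)\le1/n$.
Then $L^k/N\lesssim(\log n)/n$ by \eqref{dexp}. Theorem~\ref{t:var} and \eqref{ck} show that $r_k+c_k+\sum_{j<k}b_j\lesssim(\log n)/n$.
Hence, for $n\ge n_0$,
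\begin{equation}\label{meanY}
0\le\EE Y-|\ut|_1\lesssim n^{-1/2}\,.
\end{equation}

Write $\bar Y(\rho)$ for $\EE Y$ at load $\rho$. If $|u|\le\eps/4$, then $\rho\ee^{2u}\ge\rho_0/2$ and $\eps/3\le1-\rho\ee^{2u}\le3\eps/2$.
At these loads \eqref{meanY} holds, and the derivative of $|\ut|_1$ with respect to $\log\rho$ is at most $\sum_kL^k\ut(k)\lesssim1/\eps$. Therefore
\begin{equation}\label{resp}
|\bar Y(\rho\ee^{2u})-\bar Y(\rho)|\lesssim|u|/\eps+n^{-1/2}\,,\qquad|u|\le\eps/4\,.
\end{equation}

\noindent{\em Step 2: tilting\/}.
In this step the network starts empty, and $Y_t$ is its mean queue length at time $t$.
Let $\EE^u$ refer to the network with arrival rate $N\rho\ee^u$ and service rate $\ee^{-u}$, whose load is $\rho\ee^{2u}$.
Its density on $[0,t]$ with respect to the original law is $\exp(uNY_t-\Phi_t)$, where
\[
\Phi_t=N\int_0^t\bigl(\rho(\ee^u-1)+R_s(1)(\ee^{-u}-1)\bigr)\,ds\,.
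\]
For $u>0$, this is a non-increasing functional of the path. Lemma~\ref{l:fkg} gives
\[
\EE\bigl(Y_t\ee^{uNY_t}\bigr)=\EE^u\bigl(Y_t\ee^{\Phi_t}\bigr)\le\EE^u(Y_t)\,\EE^u\bigl(\ee^{\Phi_t}\bigr)=\EE^u(Y_t)\,\EE\bigl(\ee^{uNY_t}\bigr)\,.
\]
For $u<0$ the inequality is reversed. Integrating in $u$, for both signs of $\mu$ we obtain
$\log\EE\,\ee^{\mu NY_t}\le N\int_0^\mu\EE^u(Y_t)\,du$.

Let $|\mu|\le\eps/4$ and $t\to\infty$. Then $\EE^u(Y_t)$ increases to $\bar Y(\rho\ee^{2u})$, and the Fatou lemma applies on the left.
With $\lambda=N\mu$, \eqref{resp} yields in equilibrium
\[
\log\EE\,\ee^{\lambda(Y-\EE Y)}\lesssim\lambda^2/n+|\lambda|n^{-1/2}\lesssim1+\lambda^2/n\,,\qquad|\lambda|\le n/4\,.
\]

\noindent{\em Step 3: partial sums\/}.
Both $A$ and $A'=Y-A$ are non-decreasing. Association (after truncation) and the Jensen inequality give
\[
\EE\,\ee^{\lambda(Y-\EE Y)}\ge\EE\,\ee^{\lambda(A-\EE A)}\,\EE\,\ee^{\lambda(A'-\EE A')}\ge\EE\,\ee^{\lambda(A-\EE A)}\,.
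\]
We conclude by the Markov inequality with $\lambda=\pm cn\min(x,1)$.

\subsection{A maximum principle: proof of Lemma~\ref{l:lev}}

Define the nonlinear remainder by $D(0)=0$ and
\begin{equation}\label{D}
D(k)=\rho p(R(k))-\ut(k+1)-a_ky(k)\,,\qquad\mbox{so that}\quad|D(k)|\lesssim y(k)^2+R(k)/N\,.
\end{equation}
With $G(k)=D(k-1)-D(k)$ we have $F(R)=\KK y+G$. Let $v_k=\|y(k)\|_2$ and $d_k=\|D(k)\|_2$.
The identity $\EE\,\cL(y(k)^2)=0$ and the Cauchy-Schwarz inequality give
\[
(1+a_k)v_k^2\le v_k(a_{k-1}v_{k-1}+v_{k+1}+d_{k-1}+d_k)+(r_k-r_{k+1})/N\,,
\]
and consequently
\begin{equation}\label{mp}
(1+a_k)v_k\le a_{k-1}v_{k-1}+v_{k+1}+d_{k-1}+d_k+C\bigl((r_k-r_{k+1})/N\bigr)^{1/2}\,.
\end{equation}

\noindent{\em Step 1: levels far from $m$\/}.
Let $0<\eta\le\theta^2/2$, to be fixed below. Choose $K=K(\eta)$ so large that
$\ut(k),a_k\le\eta$ for $k\ge m+K$, and $1-\ut(k),L-a_k\le\eta$ for $k\le m-K$.

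If $k>m$ and $R(k)>\eta$, then $S(m+1)\ge\eta(k-m)$.
If $k<m$ and $1-R(k)>\eta$, then $\sum_{j\le m}(1-R(j))\ge\eta(m-k)$.
Both sums have mean at most $C$, by \eqref{meanY} and $b_j\ge0$.
After increasing $K$, Theorem~\ref{t:conc} bounds the probabilities of these events by $C\exp(-c\eta n|k-m|)$ for $|k-m|\ge K$.
For $n\ge n_0(\eta)$ this is at most $C\theta^{2|k-m|}/n$. We draw two conclusions.

First, $r_{k+1}\le\EE R(k)^2\le\eta r_k+\PP(R(k)>\eta)$ implies $r_k\le C_\eta\theta^{2(k-m)}$ for $k>m$.
For $k\le m$ we have $r_k-r_{k+1}\le1-\ut(k+1)\lesssim L^{k-m}$ and $1/N\lesssim L^{-m}/n$. Hence for all $k$
\begin{equation}\label{rate}
r_k-r_{k+1}\le C_\eta L^{-|k-m|}\,,\qquad(r_k-r_{k+1})/N\le C_\eta\theta^{2|k-m|}/n\,.
\end{equation}
Second, $\|y(k)\|_4^2\le\eta v_k+\PP(|y(k)|>\eta)^{1/2}$, and so \eqref{D} gives
\[
d_k\le C\eta v_k+C_\eta\theta^{|k-m|}n^{-1/2}\,,\qquad|k-m|\ge K\,.
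\]

\noindent{\em Step 2: proof of (a) and (b)\/}.
Let $\bar v_k=n^{1/2}\theta^{-|k-m|}v_k$ and $\bar v=\sup_k\bar v_k$. This supremum is finite since $v_k^2\le r_k+\ut(k)^2$.
For $|k-m|\le K$ we have $\bar v_k\le C_\eta$ by Theorem~\ref{t:var}. For the other levels, \eqref{mp} and Step~1 yield
\begin{align*}
(1+L-\eta)\,\bar v_k&\le(L\theta+\theta^{-1}+C\eta)\,\bar v+C_\eta\,,&&k<m-K\,,\\
\bar v_k&\le(\theta+C\eta)\,\bar v+C_\eta\,,&&k>m+K\,.
\end{align*}
Now $L\theta+\theta^{-1}=L^{1/4}+L^{3/4}<1+L$ and $\theta<1$. We can therefore fix $\eta$ so that $\bar v\le(1-c)\bar v+C$, which proves (a).
Then (b) follows from $r_k\le\rho\,\EE R(k-1)^L\lesssim\ut(k)+v_{k-1}^2$.

\noindent{\em Step 3: proof of (c)\/}.
We have
\begin{equation}\label{Fq}
F_+(R)(k)-q(k)=a_{k-1}y(k-1)-a_ky(k)+G(k)\,,\qquad F_-(R)(k)-q(k)=y(k)-y(k+1)\,.
\end{equation}
For $k\le m$, (c) follows from (a), since $q(k)\asymp L^{k-m}$ and $d_k\lesssim v_k+1/N$.

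Theorem~\ref{t:conc} and (a) give $\|y(j)\|_8\lesssim n^{-1/2}$. For $j\ge m$, the H\"older inequality then yields
$\|y(j)\|_4^2\le v_j^{2/3}\|y(j)\|_8^{4/3}\lesssim L^{-(j-m)/2}/n$, and so $d_j\lesssim L^{-(j-m)/2}/n$.
Let $k>m$ and sum \eqref{mp} over all levels $j\ge k$. The sum telescopes, and (b) gives
\[
v_k\le a_{k-1}v_{k-1}+C\sum_{j\ge k}\bigl(d_{j-1}+(r_j/N)^{1/2}\bigr)
\lesssim a_{k-1}v_{k-1}+\frac{L^{-(k-m)/2}}n+\Bigl(\frac{\ut(k)}N\Bigr)^{1/2}.
\]
Since $a_{k-1}\lesssim\ut(k-1)^{L/2}\lesssim q(k)^{1/2}$, we obtain (c) from (a) and \eqref{Fq}.

\section{The slow mode of the Ornstein-Uhlenbeck process}\label{s:lin}

\subsection{Two time scales: proof of Theorem~\ref{t:lin}}

As in \cite{G03}, we view $\KK$ as the adjoint of the generator
\[
\cA f(k)=a_k(f(k+1)-f(k))+f(k-1)-f(k)\,,\qquad f(0)=0\,,
\]
of a birth and death process killed at $0$. In particular $\ee^{\KK t}$ has non-negative entries.

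\noindent{\em Step 1: decay at rate $\eps$\/}.
Let $\kappa=L^\nu$. The ratio $\cA\omega(k)/\omega(k)$ is at most $(\kappa-1)(1-a_k/\kappa)$ for $k<m$, and equals $(\kappa-1)(a_k-1/\kappa)$ for $k>m$.
By \eqref{dexp} there is a window $I=\{k\ge1:|k-m|\le C\}$ such that
\begin{equation}\label{lyap}
\cA\omega\le-c\,\omega+C_1\One_I\,.
\end{equation}
The function $\Gamma(k)=\sum_{j\le k}\pi(j)^{-1}\sum_{i\in I,\,i\ge j}\pi(i)$ satisfies $\cA\Gamma=-\One_I$ and $\Gamma\asymp1/\eps$.
Thus $\hat\omega=\eps(\omega+C_1\Gamma)$ satisfies $1\lesssim\hat\omega\lesssim\omega$ and $\cA\hat\omega\le-c\eps\hat\omega$.

For $x\ge0$ and $x_t=\ee^{\KK t}x$, it follows that $|x_t|_1\lesssim\ee^{-c\eps t}\|x\|$.
By \eqref{lyap}, $\frac d{dt}\|x_t\|\le-c\|x_t\|+C|x_t|_1$. Hence, for $x\ge0$ and then for all $x$,
\begin{equation}\label{slow}
\|\ee^{\KK t}x\|\lesssim\ee^{-c\eps t}\|x\|\,.
\end{equation}

\noindent{\em Step 2: a Doob transform\/}.
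From $\pi(k+1)=a_k\pi(k)$ we get
\begin{equation}\label{harm}
\cA\psi=-\eps'\One_{\{m\}}\,,\qquad\eps'=1/(H\pi(m))\asymp\eps\,,\qquad\psi(m)=1\,.
\end{equation}
Therefore $\psi^{-1}\cA(\psi f)=\tilde\cA f-\eps'\One_{\{m\}}f$, where $\tilde\cA$ generates the conservative process on $\{1,2,\dots\}$
with birth rates $a_k\psi(k+1)/\psi(k)$ and death rates $\psi(k-1)/\psi(k)$, with $\psi(0)=0$. Its invariant law is $\psi\varphi$.

Below $m$ the birth rates have increased and the death rates have decreased, and above $m$ the rates are unchanged. So \eqref{lyap} holds for $\tilde\cA$.
All rates are at most $C$, and the rates directed towards $m$ are at least $c$.
Hence the time-one kernel $P$ satisfies $P\omega\le\ee^{-c}\omega+C$, and on each set $\{\omega\le C'\}$ the probabilities $P(k,m)$ are bounded below
uniformly in $\rho$. Under such a drift and minorization condition, Harris' theorem in the form of Hairer and Mattingly \cite{HM}
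gives geometric contraction in the $\omega$-weighted variation norm, with constants depending only on those in the two conditions. That is,
\begin{equation}\label{harris}
\|\ee^{\tilde\cA^*t}f\|\lesssim\ee^{-ct}\|f\|\qquad\mbox{whenever }\langle1,f\rangle=0\,.
\end{equation}

\noindent{\em Step 3: conclusion\/}.
Let $x_t=\ee^{\KK t}x$, $\Psi_t=\langle\psi,x_t\rangle$, $f_t=\psi\,Qx_t$, and $\gamma'=\eps'\varphi(m)\asymp\eps$. Then $\langle1,f_t\rangle=0$ and
\[
\dot f_t=\tilde\cA^*f_t-\eps'x_t(m)\bigl(\One_{\{m\}}-\psi\varphi\bigr)\,,\qquad
\dot\Psi_t=-\eps'x_t(m)=-\gamma'\Psi_t-\eps'f_t(m)\,.
\]
Variation of constants in the first equation, with \eqref{slow} and \eqref{harris}, gives $\|f_t\|\lesssim h(t)\|x\|$.
The second equation then gives $|\Psi_t|\lesssim\ee^{-\gamma't}|\Psi_0|+\eps\ee^{-c\eps t}\|x\|$, with a smaller $c$.
As $\psi\asymp1$, this proves the bounds on $Q\ee^{\KK t}x$ and $\ee^{\KK t}x$.
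The bound on $\KK\ee^{\KK t}x$ follows by replacing $x$ with $\KK x$, since $|\langle\psi,\KK x\rangle|=\eps'|x(m)|\lesssim\eps\|x\|$.

\subsection{Reduction to one dimension: proof of Theorem~\ref{t:ou}}

(a) By \eqref{conv} and the Minkowski inequality,
$(\EE\|Z_0\|^2)^{1/2}\lesssim\int_0^\infty h(u)u^{1/2}du\lesssim\eps^{-1/2}$.
By \eqref{harm}, the process $\Psi_t=\langle\psi,Z_t\rangle$ solves
\begin{equation}\label{Psi}
d\Psi_t=-\eps'Z_t(m)\,dt+d\langle\psi,B_t\rangle=-\gamma'\Psi_t\,dt-\eps'QZ_t(m)\,dt+d\langle\psi,B_t\rangle\,.
\end{equation}
Stationarity of $\Psi_t^2$ gives $\eps'\,\EE(\Psi_0Z_0(m))=\langle\psi^2,q\rangle\asymp1$. Since $\|\Psi_0\|_2\lesssim\eps^{-1/2}$,
we obtain $\|Z_0(m)\|_2\gtrsim\eps^{-1/2}$. The diagonal entries of $\ee^{\KK t}$ are at least $\ee^{-(L+1)t}$, and so
$\EE Z_0(k)^2\ge2q(k)\int_0^1\ee^{-2(L+1)t}dt$.

(b) Write $Z_t=\sum_{i\ge0}\ee^{\KK i}\cS_{t-i-1,t-i}B$. Theorem~\ref{t:lin} and \eqref{lip} give
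\[
\sup_{0\le t\le1}\|QZ_t\|\lesssim\sum_{i\ge0}h(i)\sup_{|u+i|\le1}\|B_u-B_{-i}\|\,,
\]
and the right side has fourth moment at most $C$. By stationarity,
$\EE\sup_{t\le T/\gamma}\|QZ_t\|\lesssim(1+T/\gamma)^{1/4}=o(\gamma^{-1/2})$.

Let $\tilde\Psi$ be the stationary solution of \eqref{Psi} without the term in $QZ$. Then
$\Psi_t-\tilde\Psi_t=-\eps'\int_{-\infty}^t\ee^{-\gamma'(t-s)}QZ_s(m)\,ds$, and hence $\EE\sup_{t\le T/\gamma}|\Psi_t-\tilde\Psi_t|\lesssim1+T$.

It remains to identify the constants as $\rho\to1$. We have $1-\psi(k)\lesssim L^{-k}\One_{k<m}$, so that $\langle1-\psi^2,\pi+q\rangle\lesssim m\eps\to0$.
Therefore $\langle\psi^2,q\rangle\to1$ and $|\varphi-\pi/|\pi|_1|_1\to0$.
Also $HL^{-m}=\sum_{j\le m}L^{-j}/\ut(j)\to1/(L-1)$ by dominated convergence, whence
\[
\frac{\gamma'}\gamma=\frac{L^m|\pi|_1}{(L-1)H\langle\psi,\pi\psi\rangle}\to1\,.
\]
Thus $\gamma^{1/2}\tilde\Psi_{t/\gamma}$ converges in law to $\zeta$, and (b) follows from $Z=\Psi\varphi+QZ$.

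\section{The coupling with a Brownian motion}\label{s:coupling}

Consider the martingale $M_t=R_t-R_0-\int_0^tF(R_s)\,ds$. By \eqref{mean} and the Doob inequality,
\begin{equation}\label{doob}
\EE\sup_{t\le T}M_t(k)^2\le8T(r_k-r_{k+1})/N\,.
\end{equation}
Counting the upward jumps of coordinate $k$, we also have
\begin{equation}\label{hit}
\PP\Bigl(\sup_{t\le T}R_t(k)>0\Bigr)\le(1+T)Nr_k\,.
\end{equation}

\begin{lem}\label{l:kmt}
Let $n\ge n_0$. The processes $R$ and $B$ can be coupled so that $\Delta=M-N^{-1/2}B$ satisfies
\[
\EE\sup_{s\le u\le t}\|\Delta_u-\Delta_s\|\lesssim\delta\,\eps^{1/2}(1+t-s)^{1/2}\,,\qquad0\le s\le t\,.
\]
\end{lem}

The proof uses the time-change method of Kurtz \cite{Ku}, applied to this network in \cite{LN}, and restarts it on successive intervals as in Prodhomme \cite{P}.
It relies on the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}, see also \cite{EK}, Section~7.5:
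a rate one Poisson process $\Pi$ and a standard Brownian motion $W$ can be coupled so that
\begin{equation}\label{kmt}
\PP\Bigl(\sup_{u\le N}|\Pi(u)-u-W(u)|>C\log N+x\Bigr)\le C\ee^{-cx}\,,\qquad x\ge0\,.
\end{equation}

\begin{proof}
{\em Step 1: construction on $[0,1]$\/}.
Index the jumps by $j=(k,\pm)$, and write $F_j(v)=F_\pm(v)(k)\in[0,1]$.
Let $(\Pi_j,W_j)$ be independent copies of $(\Pi,W)$, independent of $R_0$. The chain can be realized as
\[
R_t(k)=R_0(k)+\sum_{j=(k,\pm)}\pm N^{-1}\Pi_j(N\tau_j(t))\,,\qquad\tau_j(t)=\int_0^tF_j(R_s)\,ds\,.
\]

We now define an Euler scheme for the levels $k\le N$. Given $v\in\RR^N$, put $v(0)=1$ and $v(N+1)=0$, project the coordinates on $[0,1]$,
and evaluate \eqref{F} with $x^L$ in place of $p(x)$. Let $\hat F_j(v)$ be the least element of $\{1/N,\dots,1\}$ which is not below the result. Then
\begin{equation}\label{lipF}
|\hat F_j(v)-F_j(v')|\lesssim\max_{k\le N+1}|v(k)-v'(k)|+1/N\,,\qquad v'\in\mathcal V^N\,.
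\end{equation}
Define recursively $f_j(t)=\hat F_j(\hat R_{\lfloor Nt\rfloor/N})$, $\hat\tau_j(t)=\int_0^tf_j(s)\,ds$, and
\[
\hat R_t(k)=R_0(k)+\sum_{j=(k,\pm)}\pm\bigl(\hat\tau_j(t)+N^{-1}W_j(N\hat\tau_j(t))\bigr)\,,\qquad
B_j(t)=\int_0^t\frac{dW_j(N\hat\tau_j(s))}{(Nf_j(s))^{1/2}}\,.
\]

Condition on $R_0$. At time $i/N$ the vector of clocks $\hat\tau$ takes finitely many values.
The event that it equals $(t_j)$, and the past of the scheme on this event, depend only on the paths $(W_j(u))_{u\le Nt_j}$.
The later increments of the $W_j$ are therefore independent Brownian motions, independent of this past.
By scaling, the $B_j$ are independent standard Brownian motions in the filtration of the scheme, whatever the value of $R_0$.
For levels $k>N$, let the $B_j$ be further independent Brownian motions. We set $B(k)=q(k)^{1/2}(B_{k,+}-B_{k,-})$.

\noindent{\em Step 2: comparison of the clocks\/}.
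With $j$ ranging over the $2N$ indices of level at most $N$, let
\[
\Xi=1+N\sup_{t\le1}R_t(N+1)+\max_j\sup_{u,u'\le N}\Bigl(|\Pi_j(u)-u-W_j(u)|+\bigl(|W_j(u)-W_j(u')|-|u-u'|\bigr)^+\Bigr).
\]
We claim that $\EE\,\Xi^2\lesssim\log^2N$. The second term has second moment at most $2N^3r_{N+1}\lesssim1$,
by \eqref{hit}, Lemma~\ref{l:lev}(b) and $L^m\le LN$. For the maximum we use a union bound, \eqref{kmt}, and the inequality
$\PP(\sup_{u\ge0}(|W(i+u)-W(i)|-u)>x)\le2\ee^{-2x}$ for the integers $i\le N$.

Let $\vartheta_t=\max_j\sup_{s\le t}|\tau_j(s)-\hat\tau_j(s)|$. The definition of $\Xi$ gives, for $k\le N$ and $t\le1$,
\[
|R_t(k)-\hat R_t(k)|\lesssim\vartheta_t+\Xi/N\,,\qquad|\hat R_t(k)-\hat R_{\lfloor Nt\rfloor/N}(k)|\lesssim\Xi/N\,.
\]
By \eqref{lipF}, $|f_j(t)-F_j(R_t)|\lesssim\vartheta_t+\Xi/N$. The Gronwall lemma yields $\vartheta_1\lesssim\Xi/N$. Hence
\begin{equation}\label{clock}
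|f_j(t)-F_j(R_t)|\lesssim\frac\Xi N\,,\qquad
\Bigl|M_t(k)-N^{-1/2}\sum_{j=(k,\pm)}\pm\int_0^tf_j(s)^{1/2}\,dB_j(s)\Bigr|\lesssim\frac\Xi N\,.
\end{equation}

\noindent{\em Step 3: the error at each level\/}.
For $x\ge0$ and $q>0$ we have $(x^{1/2}-q^{1/2})^2\le\min((x-q)^2/q,\,|x-q|)$.
Thus if $x$ is random and $\|x-q\|_2\le aq^{1/2}+b$, then $\EE(x^{1/2}-q^{1/2})^2\le4a^2+2b$, as is seen by distinguishing whether $b\le aq^{1/2}$ or not.
Lemma~\ref{l:lev}(c) therefore gives
\[
\EE\bigl(F_j(R_t)^{1/2}-q(k)^{1/2}\bigr)^2\lesssim L^{-|k-m|/2}/n+1/N\,,\qquad j=(k,\pm)\,.
\]
By \eqref{clock}, the same bound holds for $f_j(t)$ with $1/N$ replaced by $(\log N)/N$.
Let $\sigma_k^2=\EE\sup_{t\le1}\Delta_t(k)^2$. The Doob inequality and \eqref{clock} yield the first of the bounds
\[
\sigma_k\lesssim\frac{L^{-|k-m|/4}}{(Nn)^{1/2}}+\frac{\log N}N\quad(k\le N)\,,\qquad\quad
\sigma_k\lesssim\frac{\theta^{k-m}}{(Nn)^{1/2}}+\Bigl(\frac{\ut(k)}N\Bigr)^{1/2}\quad(k>m)\,.
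\]
The second follows by bounding $M$ and $B$ separately, using \eqref{doob} and Lemma~\ref{l:lev}(b).

Let $k^*$ be the first level above $m$ with $\ut(k^*)\le N^{-2}$. Then $L^{k^*-m}\lesssim\log N$ and $k^*\le N$.
We use the first bound for $k<k^*$, and the second for $k\ge k^*$, where $\ut(k)^{1/2}\le N^{-1/2}\ut(k)^{1/4}$. Since $\nu<1/4$,
\begin{equation}\label{sig}
\sum_{k\ge1}\omega(k)\sigma_k\lesssim\frac1{(Nn)^{1/2}}+\frac{\log N}N\bigl(\eps^{-\nu}+(\log N)^\nu\bigr)\lesssim\delta\,\eps^{1/2}\,.
\end{equation}

\noindent{\em Step 4: concatenation\/}.
On each interval $[i,i+1]$, repeat the construction from $R_i$ with new independent variables. Extend $B$ independently to negative times.
Then $R$ is the stationary chain, and $B$ has the required law.
Given all the variables used before time $i$, both $M_{i+1}-M_i$ and $B_{i+1}-B_i$ are centered, so $(\Delta_i(k))_{i\ge0}$ is a martingale.
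Apply the Doob inequality at integer times, and bound the largest squared oscillation over the unit intervals by the sum of these squares. This gives
\[
\EE\sup_{s\le u\le t}(\Delta_u(k)-\Delta_s(k))^2\lesssim(1+t-s)\,\sigma_k^2\,,
\]
and we conclude with \eqref{sig}.
\end{proof}

\section{The strong approximation and the functional central limit theorems}\label{s:proofs}

\subsection{The strong approximation: proof of Theorem~\ref{t:main}}

We use the coupling of Lemma~\ref{l:kmt}, with $Z_t=\cS_{-\infty,t}B$. Let $y_t$ and $G_t$ be $y$ and $G$ evaluated at $R_t$.
Since $F(R)=\KK y+G$, for $0\le s\le t$
\begin{equation}\label{duh}
y_t=\ee^{\KK(t-s)}y_s+\cS_{s,t}M+U_{s,t}\,,\qquad
\xi_t=\ee^{\KK(t-s)}\xi_s+\cS_{s,t}\Delta+U_{s,t}\,,
\end{equation}
where $U_{s,t}=\int_s^t\ee^{\KK(t-u)}G_u\,du$.

\noindent{\em Step 1: the nonlinear term\/}.
By \eqref{D} and $\|\ut\|\lesssim1/\eps$, we have $\|G\|\lesssim\|y\|^2+1/n$.
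Lemma~\ref{l:lev}(a) and the Minkowski inequality give $\EE\|y\|^2\lesssim1/n$.
The slow component of $G$ is smaller by a factor $\eps$. Indeed, summation by parts gives $\langle\psi,G\rangle=\sum_{k<m}D(k)/(H\pi(k+1))$, and so
\begin{equation}\label{psiG}
\EE|\langle\psi,G\rangle|\lesssim\sum_{k<m}L^{-k}\Bigl(\frac{\theta^{2(m-k)}}n+\frac1N\Bigr)\lesssim\frac\eps n\,.
\end{equation}
Theorem~\ref{t:lin} yields
\begin{equation}\label{U}
\|U_{s,t}\|\lesssim\frac1n+\int_s^th(t-u)\|y_u\|^2\,du+\int_s^t\ee^{-c\eps(t-u)}|\langle\psi,G_u\rangle|\,du\,,
\end{equation}
and hence $\EE\|U_{s,t}\|\lesssim1/n$. Taking expectations in the first equation of \eqref{duh} and letting $t\to\infty$, we obtain $\|\EE y\|\lesssim1/n$.

\noindent{\em Step 2: fixed times\/}.
By \eqref{conv}, Theorem~\ref{t:lin} and Lemma~\ref{l:kmt},
\[
\EE\|\cS_{0,t}\Delta\|\lesssim\delta\,\eps^{1/2}\Bigl(\ee^{-c\eps t}(1+t)^{1/2}+\int_0^\infty h(u)(1+u)^{1/2}du\Bigr)\lesssim\delta\,.
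\]
Since $\EE\|\xi_0\|<\infty$, \eqref{duh} and \eqref{slow} show that there is a time $s$ such that $\EE\|\xi_t\|\lesssim\delta$ for all $t\ge s$.
The coupling in the theorem is the present one with the time origin moved to $s$. This shift changes neither the law of $R$ nor that of $Z$.

\noindent{\em Step 3: the supremum\/}.
In this step all suprema are over $t\in[s,s+T/\eps]$. Let
\[
\Theta=\frac1n+\|y_s\|^2+\sup_t\|M_t-M_s\|^2+\int_s^{s+T/\eps}|\langle\psi,G_u\rangle|\,du\,.
\]
By \eqref{doob}, \eqref{rate} and the Minkowski inequality, $\EE\sup_t\|M_t-M_s\|^2\lesssim T/(\eps N)=T/n$. With \eqref{psiG}, this gives $\EE\,\Theta\lesssim T/n$.

By \eqref{duh} and \eqref{lip}, $\|y_t\|^2\lesssim\Theta+\|U_{s,t}\|^2$. Inserting this in \eqref{U} shows that
$U^*_t=\max_{s\le u\le t}\|U_{s,u}\|$ satisfies
\[
U^*_t\le C_2\bigl(\Theta+(U^*_t)^2\bigr)\,.
\]
The function $U^*$ is continuous and starts at $0$. On the event $4C_2^2\Theta<1$ it cannot take the value $2C_2\Theta$, and so stays below it.
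Thus $1\wedge\sup_tU^*_t\lesssim\Theta$ in all cases. The second equation of \eqref{duh} and \eqref{lip} now give
\[
1\wedge\sup_t\|\xi_t\|\lesssim\|\xi_s\|+\sup_t\|\Delta_t-\Delta_s\|+\Theta\,.
\]
The expectation of the right side is at most $C(\delta+T^{1/2}\delta+T/n)\lesssim T\delta$.

\subsection{Lower bounds: proof of Theorem~\ref{t:low}}

(a) The variable $NR(m)$ is an integer, while $N\ut(m)+N^{1/2}Z_0(m)$ is Gaussian with variance at least $cN/\eps$.
Hence $\EE|\xi_0|_1\ge c/N$, which suffices when $\eps$ is bounded below.

Theorems~\ref{t:ou}(a) and \ref{t:main} give $v_m\ge N^{-1/2}\EE|Z_0(m)|-C\delta\gtrsim n^{-1/2}$ for $n\ge n_0$.
For $x,u\ge0$ we have $x^L-u^L-Lu^{L-1}(x-u)\ge u^{L-2}(x-u)^2$. By \eqref{mean} and \eqref{D},
\[
b_{m+1}=a_mb_m+\EE D(m)\ge\rho\,\ut(m)^{L-2}v_m^2-C/N\ge(c-C\eps)/n\,.
\]
Since $Z_0$ is centered, $\EE|\xi_0|_1\ge|\EE R-\ut|_1\ge b_{m+1}$, and this settles the case of small $\eps$.

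(b) We use the classical obstruction to improving \eqref{kmt}. Let $a>0$ be small, $\tau=aN^{-1}\log N$, and $j=\lceil a^{1/4}\log N\rceil$.
An interval of length $\tau$ contains $j$ arrivals and no potential service with probability
\[
\ee^{-(1+\rho)N\tau}(\rho N\tau)^j/j!\ \ge\ N^{-2a}\bigl(\rho a^{3/4}/2\bigr)^{2a^{1/4}\log N}\ \ge\ N^{-1/2}
\]
for $a$ small enough and $N$ large. These events are independent for disjoint intervals.
With probability tending to $1$, the process $\langle1,R_t\rangle$ therefore increases by at least $a^{1/4}N^{-1}\log N$
on one of the $\lfloor1/\tau\rfloor$ intervals $[i\tau,(i+1)\tau]\subset[0,1]$.

On the other hand $d\langle1,Z_t\rangle=-Z_t(1)\,dt+d\langle1,B_t\rangle$. The increments of $N^{-1/2}\langle1,Z_t\rangle$ on these intervals
are thus centered Gaussian with variance at most $C_\rho\tau/N$. With probability tending to $1$, they are all at most $2(C_\rho a)^{1/2}N^{-1}\log N$.
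We choose $a$ such that $2(C_\rho a)^{1/2}\le a^{1/4}/2$, and take $c_\rho=a^{1/4}/4$.

\subsection{The range of loads: proof of Theorem~\ref{t:clt}}

If $n\to\infty$ then $n^{1/2}\delta\to0$, and Theorem~\ref{t:main} with the Markov inequality gives the required couplings.
If $n$ is bounded along a subsequence, then so is $n^{1/2}|R_0(m)-\ut(m)|\le n^{1/2}$.
But $\eps^{1/2}Z_0(m)$ is Gaussian with variance at least $c$, by Theorem~\ref{t:ou}(a), so the difference cannot tend to $0$ in probability.
The assertions for $\rho\to1$ follow from the first part, Theorem~\ref{t:ou}(b), and $\gamma\asymp\eps$.

\subsection{The range of weights: proof of Theorem~\ref{t:w}}

Here the constants may depend on $\rho$ and $T$. In particular $n\asymp N$ and $q\asymp\ut$.
If $Z_0$ is almost surely in $L_2(w)$, then its squared norm is integrable, by Fernique's theorem.
Theorem~\ref{t:ou}(a) then gives $\sum_k\ut(k)/w(k)<\infty$, so the condition is necessary.

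Assume now that it holds. Then $\ut\in L_2(w)$, and so $Z^N$ takes values in $L_2(w)$. We use the couplings of Theorem~\ref{t:main}, under which
$\sup_{t\le T}|Z^N_t(k)-Z_t(k)|\to0$ in probability for each $k$. Lemma~\ref{l:lev} gives, for all $k\ge1$,
\[
r_k\lesssim\ut(k)+L^{-k}/N\,,\qquad N\,\EE\bigl(y(k)^2+F(R)(k)^2\bigr)\lesssim\ut(k)+1/N\,.
\]
From $y_t=y_0+\int_0^tF(R_s)\,ds+M_t$ and \eqref{doob} we deduce that
\begin{equation}\label{supk}
\EE\sup_{t\le T}Z^N_t(k)^2\lesssim\ut(k)+1/N\,.
\end{equation}
By the Fatou lemma $\EE\sup_{t\le T}Z_t(k)^2\lesssim\ut(k)$. Hence $Z$ is continuous in $L_2(w)$, and
$\sup_{t\le T}\sum_{k>K}Z_t(k)^2/w(k)$ tends to $0$ in mean as $K\to\infty$.

It remains to control the same tail sum for $Z^N$. Let $0<\eta<1$, and let $k_N$ be the first level with $N\ut(k_N)\le\eta$. Then $k_N\to\infty$.
By \eqref{hit}, outside an event of probability at most $C(\eta+L^{-k_N})$, no queue reaches length $k_N$ during $[0,T]$.
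In that case $Z^N_t(k)^2=N\ut(k)^2\le\ut(k)$ for all $k\ge k_N$ and $t\le T$.
For $k<k_N$, the right side of \eqref{supk} is at most $2\ut(k)/\eta$. Therefore, for all $x>0$ and $K$,
\[
\limsup_{N\to\infty}\PP\Bigl(\sup_{t\le T}\sum_{k>K}\frac{Z^N_t(k)^2}{w(k)}>x\Bigr)\lesssim\eta+\frac1{\eta x}\sum_{k>K}\frac{\ut(k)}{w(k)}\,.
\]
Letting $K\to\infty$ and then $\eta\to0$, we obtain $\sup_{t\le T}\|Z^N_t-Z_t\|_{L_2(w)}\to0$ in probability for every $T$.
This implies the convergence in law.

\end{document}
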